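\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Repulsive waveguides]
{The resolvent estimate on repulsive waveguides:
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  D'Ancona and Racke (arXiv:1010.0817) stated a Morrey--Campanato
  estimate for the equation $-\Delta u+Vu-(\lambda+i\epsilon)u=f$ on a
  repulsive waveguide, uniform in $\lambda$ and $\epsilon$. We show
  that the statement is false: for $\lambda>0$, each of its three terms
  can exceed the asserted bound. Under the same hypotheses we prove the
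  estimate as stated for $\lambda\le0$, and a corrected estimate, with
  an optimal loss, for $\lambda>0$. The proof uses one smooth
  multiplier for all values of the spectral parameter and contains no
  boundary integrals. It requires no regularity of the domain or of the
  potential. The absence of eigenvalues follows in full generality.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega$ be an open subset of
$\mathbb{R}^{n}_{x}\times\mathbb{R}^{m}_{y}$, with $n\ge3$. The model
case is the \emph{flat waveguide} $\mathbb{R}^{n}\times\omega$, whose
section $\omega$ is bounded. We study the Dirichlet problem for
\begin{equation}\label{eq:res}
  Hu-zu=f,\qquad H=-\Delta_{x}-\Delta_{y}+V(x,y),\qquad
  z=\lambda+i\epsilon,
\end{equation}
in the norms
\begin{gather*}
  \|u\|_{X}=\sup_{R>0}R^{-1/2}\|u\|_{L^{2}(|x|\le R)},\qquad
  \|u\|_{X_{1}}=\sup_{R>0}R^{-3/2}\|u\|_{L^{2}(|x|\le R)},\\
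  \|f\|_{X^{*}}=\sum_{j\in\mathbb{Z}}2^{j/2}
  \|f\|_{L^{2}(2^{j-1}\le|x|\le2^{j})}.
\end{gather*}
Functions are always extended by zero outside $\Omega$.

Suppose that $m\ge1$, that $\Omega$ is Lipschitz with exterior normal
$\nu$, that $V$ is locally bounded, and that
\begin{equation}\label{eq:DRass}
  \nu\cdot(x,0)\le0\ \text{ on }\partial\Omega,\qquad
  V\ge0,\qquad x\cdot\nabla_{x}(|x|V)\le0 .
\end{equation}
The main theorem of D'Ancona and Racke \cite[Theorem 2.1]{DR} asserts
that every solution $u\in H^{1}_{0}(\Omega)$ of \eqref{eq:res} then
satisfies
\begin{equation}\label{eq:DR}
  \|\nabla_{x}u\|_{X}^{2}+\|u\|_{X_{1}}^{2}
  +(|\lambda|+|\epsilon|)\|u\|_{X}^{2}\le5000n^{2}\|f\|_{X^{*}}^{2}.
\end{equation}
(We refer throughout to the arXiv text of October 2010; we have not
compared it with the journal version.) This assertion cannot be proved
at full strength, because it fails already in the flat case.

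\begin{example}\label{exa:flat}
  Let $\Omega=\mathbb{R}^{n}\times(0,\pi)^{m}$ and $V=0$. Put
  $\phi_{j}(y)=\sin(jy_{1})\cdots\sin(jy_{m})$ and fix
  $0\ne v\in C^{\infty}_{c}(\mathbb{R}^{n})$. Then
  \begin{equation*}
    u=v(x)\phi_{j}(y),\qquad z=mj^{2}+i,\qquad
    f=(-\Delta v-iv)(x)\phi_{j}(y)
  \end{equation*}
  solve \eqref{eq:res}. The norms $\|u\|_{X}$ and $\|f\|_{X^{*}}$ are
  finite, positive and independent of $j\ge1$, whereas
  $\lambda=mj^{2}\to\infty$. Hence \eqref{eq:DR} is false, whatever
  constant is put on the right.
\end{example}

\begin{remark}\label{rem:gap}
  The error is in the case $\lambda>0$ of the proof in \cite{DR}.
  There the form $\nabla u(2D^{2}\psi-\phi I)\nabla\overline u$ is
  evaluated on $|x|<R$ as $R^{-1}|\nabla_{x}u|^{2}$. Since $I$ is the
  identity of $\mathbb{R}^{n+m}$, its value is
  $R^{-1}(|\nabla_{x}u|^{2}-|\nabla_{y}u|^{2})$.
\end{remark}

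Our purpose is to find what is true in place of \eqref{eq:DR} and to
prove it simply. We use \eqref{eq:DRass} in an integrated form, which
makes sense without any regularity.

\begin{definition}\label{def:rep}
  Let $\Omega$ be open and $V\colon\Omega\to[0,\infty)$ measurable. The
  pair $(\Omega,V)$ is \emph{repulsive} if, for every $t\ge1$,
  \begin{equation}\label{eq:rep}
    (x,y)\in\Omega\implies(tx,y)\in\Omega,\qquad
    V(tx,y)\le t^{-1}V(x,y)\ \text{ a.e.\ in }\Omega.
  \end{equation}
\end{definition}

This includes all the domains and potentials of \cite{DR} (see Remark
\ref{rem:hyp}). For repulsive pairs we obtain the following results.

\subsection*{Resolvent estimate}
Write $\lambda^{\pm}=\max\{\pm\lambda,0\}$. For all $z\in\mathbb{C}$,
\begin{equation}\label{eq:mainA}
  \|\nabla_{x}u\|_{X}^{2}+\|u\|_{X_{1}}^{2}
  +(\lambda^{-}+|\epsilon|)\|u\|_{X}^{2}
  \le1000n^{2}\bigl\|(1+\sqrt{\lambda^{+}}\,|x|)f\bigr\|_{X^{*}}^{2}
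\end{equation}
and
\begin{equation}\label{eq:mainB}
  \|\nabla_{x}u\|_{X}^{2}+\|u\|_{X_{1}}^{2}
  +(|\lambda|+|\epsilon|)\|u\|_{X}^{2}
  \le1000n^{2}\bigl(\|f\|_{X^{*}}^{2}+\|\nabla_{y}u\|_{X}^{2}\bigr)
\end{equation}
(Theorem \ref{the:main}). For $\lambda\le0$, \eqref{eq:mainA} is
\eqref{eq:DR} with a smaller constant. Estimate \eqref{eq:mainB} keeps
the whole left side of \eqref{eq:DR} and restores the term identified in
Remark \ref{rem:gap}. If there are no variables $y$, it gives
\eqref{eq:DR} for all $z$ outside any star-shaped obstacle; for that
case see \cite{PV,BFRV,CDL}.

\subsection*{Optimality}
Deleting the last term on the left of \eqref{eq:DR} does not repair it.
On waveguides with one step at $|x|=1$, with $V=0$ and $f$ supported in
$|x|\le1$, both $\|\nabla_{x}u\|_{X}$ and $\|u\|_{X_{1}}$ can be as
large as $\sqrt\lambda\,\|f\|_{X^{*}}$. So the factor
$\sqrt{\lambda^{+}}$ in \eqref{eq:mainA} is of optimal order for an
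estimate uniform in the domain. The gradient bound in \eqref{eq:DR}
fails even if the constant may depend on the domain (Theorem
\ref{the:step}).

\subsection*{Absence of eigenvalues}
With $f=0$, \eqref{eq:mainA} gives $u=0$. Thus $H$ has no eigenvalues,
as claimed in \cite{DR}. Smoothing estimates are discussed in Remark
\ref{rem:smoo}.

\bigskip

Like \cite{DR}, we use the multiplier method of Morawetz \cite{Mo} in
the norms of Perthame and Vega \cite{PV}. The closest earlier result we
know is due to Christiansen and Datchev \cite[Theorem 1]{CD}. For $n=1$,
$V=0$ and repulsive $\Omega\subset\{x>0\}$, they bound the resolvent in
weighted $L^{2}$ spaces by $C(1+|z|^{1/2})$. We treat the term
containing $\epsilon$ essentially as they do, and our loss has the same
origin.

Both \cite{DR} and \cite{CD} rest on an identity containing a boundary
integral of $|\partial_{\nu}u|^{2}$. In \cite{CD} it is justified by
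$H^{2}$ regularity, for domains that are locally convex or $C^{1,1}$. We
replace the identity and its justification by the inequality
$2\Re(a\overline b)\le|a|^{2}+|b|^{2}$, applied to $u$ and a dilate of
$u$. This is a weighted version of a device used by Ros-Oton and Serra
\cite{RS} for Pohozaev inequalities. Moreover, the two families of
piecewise defined weights in \cite{DR}, and the separate arguments for
the two signs of $\lambda$, give way to the single function
$(R^{2}+|x|^{2})^{1/2}$, the standard regularization of Morawetz's
weight.

\section{A resolvent estimate}\label{sec:res}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of
$L^{2}(\Omega)$, and set
\begin{equation*}
  q(u,v)=\nabla u\cdot\nabla\overline v+Vu\overline v,\qquad
  q(u)=q(u,u),\qquad
  \mathcal{E}=\{u\in H^{1}_{0}(\Omega)\colon V|u|^{2}\in L^{1}\}.
\end{equation*}
Let $\min\{1,|x|\}g\in L^{2}$. We say that $Hu=g$ if $u\in\mathcal{E}$
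and
\begin{equation}\label{eq:weak}
  \int q(u,v)=(g,v)\qquad\text{for all }v\in\mathcal{E}.
\end{equation}
The right side is continuous on $H^{1}_{0}$ by Hardy's inequality in
$x$. Since $\||x|^{1/2}f\|\le\|f\|_{X^{*}}$, this defines the solutions
of \eqref{eq:res} for $f\in X^{*}$, with $g=f+zu$. The Cauchy--Schwarz
inequality on each dyadic shell gives
\begin{equation}\label{eq:dual}
  \int|f||v|\le\|f\|_{X^{*}}\|v\|_{X},\qquad
  \int|f|\frac{|v|}{|x|}\le2\|f\|_{X^{*}}\|v\|_{X_{1}}.
\end{equation}

For $R>0$, the multiplier and the quantity it controls are
\begin{gather*}
  Au=2\nabla\psi\cdot\nabla_{x}u+(\Delta\psi)u,\qquad
  \psi(x)=(R^{2}+|x|^{2})^{1/2},\\
  M(R)^{2}=\frac1R\int_{|x|\le R}
  \Bigl(|\nabla_{x}u|^{2}+V|u|^{2}+\frac{|u|^{2}}{R^{2}}\Bigr).
\end{gather*}
With $w=1/\psi$ we have $\nabla\psi=wx$, $\nabla w=-w^{3}x$, and
\begin{equation}\label{eq:psi}
\begin{gathered}
  0\le\Delta\psi=(n-1)w+R^{2}w^{3}\le nw,\\
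  -\Delta^{2}\psi=(n-1)(n-3)w^{3}+6(n-3)R^{2}w^{5}+15R^{4}w^{7}
  \ge15R^{4}w^{7}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:mor}
  If $n\ge3$, $(\Omega,V)$ is repulsive and $Hu=g$, then
  $M(R)^{2}\le2\Re(g,Au)$.
\end{lemma}

\begin{proof}
For $t\ge1$ the function $u_{t}(x,y)=u(x/t,y)$ belongs to $\mathcal{E}$
by \eqref{eq:rep}, and a change of variables gives
\begin{equation*}
  \int wq(u_{t})\le I(t):=\int t^{n}w(tx)
  \bigl(t^{-2}|\nabla_{x}u|^{2}+|\nabla_{y}u|^{2}+t^{-1}V|u|^{2}\bigr),
\end{equation*}
with equality at $t=1$. Take $v=w(u_{t}-u)$ in \eqref{eq:weak}. Since
$2\Re q(u,u_{t}-u)\le q(u_{t})-q(u)$ pointwise, we get
\begin{equation*}
  2\Re\bigl(wg+w^{3}x\cdot\nabla_{x}u,\ u_{t}-u\bigr)\le I(t)-I(1).
\end{equation*}
The first factor of the product lies in $|x|^{-1}L^{2}$. Moreover
\begin{equation*}
  \frac{u_{t}-u}{t-1}
  =-\frac1{t-1}\int_{1}^{t}x\cdot(\nabla_{x}u)(x/s,y)\frac{ds}{s^{2}}
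  \longrightarrow-x\cdot\nabla_{x}u
  \quad\text{in }|x|L^{2}
\end{equation*}
as $t\downarrow1$, because dilations are strongly continuous on $L^{2}$.
So we may divide by $t-1$ and pass to the limit. As
$nw+x\cdot\nabla w=\Delta\psi$, the result is
\begin{equation*}
  -2\Re(g,\nabla\psi\cdot\nabla_{x}u)-2\int w^{3}|x\cdot\nabla_{x}u|^{2}
  \le\int\bigl(\Delta\psi\,q(u)-2w|\nabla_{x}u|^{2}-wV|u|^{2}\bigr).
\end{equation*}
Next, $v=(\Delta\psi)u$ in \eqref{eq:weak} gives
\begin{equation*}
  \int\Delta\psi\,q(u)=\Re(g,(\Delta\psi)u)
  +\frac12\int\Delta^{2}\psi\,|u|^{2}.
\end{equation*}
Substituting, and using $1-w^{2}|x|^{2}=R^{2}w^{2}$ and \eqref{eq:psi},
we find
\begin{equation*}
  \Re(g,Au)\ge\int\Bigl(2R^{2}w^{3}|\nabla_{x}u|^{2}+wV|u|^{2}
  +\frac{15}2R^{4}w^{7}|u|^{2}\Bigr).
\end{equation*}
Since $w\ge1/(\sqrt2R)$ on $|x|\le R$, this is at least $M(R)^{2}/2$.
\end{proof}

\begin{theorem}\label{the:main}
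  Let $n\ge3$, $m\ge0$, and let $(\Omega,V)$ be repulsive. If
  $z\in\mathbb{C}$, $f\in X^{*}$ and $u$ solves \eqref{eq:res}, then
  \eqref{eq:mainA} and \eqref{eq:mainB} hold. In particular
  \eqref{eq:DR} holds if $\lambda\le0$ or $m=0$.
\end{theorem}

\begin{proof}
Put $F=\|f\|_{X^{*}}$, $P=|(f,u)|$ and $N=\sup_{R>0}M(R)$, so that
$\|\nabla_{x}u\|_{X}\le N$ and $\|u\|_{X_{1}}\le N$.

The choice $v=u$ in \eqref{eq:weak} gives $\int q(u)-z\|u\|^{2}=(f,u)$.
Taking imaginary parts, before and after multiplication by
$\overline z$, we obtain
\begin{equation*}
  |\epsilon|\|u\|^{2}\le P,\qquad|\epsilon|\|\nabla u\|^{2}\le|z|P.
\end{equation*}
Now $(u,Au)=2i\Im(u,\nabla\psi\cdot\nabla_{x}u)$ and
$|\nabla\psi|\le1$, so
$\Re(zu,Au)\le2|\epsilon|\|u\|\|\nabla u\|\le2|z|^{1/2}P$. The lemma
therefore yields
\begin{equation}\label{eq:MR}
  M(R)^{2}\le2\int|f||Au|+4|z|^{1/2}P .
\end{equation}
Since $|Au|\le2|\nabla_{x}u|+n|u|/|x|$, it follows from \eqref{eq:dual}
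that
\begin{equation}\label{eq:N}
  N^{2}\le(4n+4)FN+4|z|^{1/2}P .
\end{equation}

Let us check that $N<\infty$. For $f\in L^{2}$ this is immediate from
\eqref{eq:MR} and Hardy's inequality. In general, put
$N_{\rho}=\sup_{R\ge\rho}M(R)<\infty$ and let $R\ge\rho>0$. The part of
$\int|f||Au|$ where $|x|>R$ involves only shells with $2^{j}>R$, so it
is at most $(2n+2)FN_{\rho}$. On $|x|\le R$ we have
$|Au|\le(|x|/R)^{1/2}(2|\nabla_{x}u|+n|u|/|x|)$, and Hardy's inequality
on a ball gives $\||x|^{-1}u\|_{L^{2}(|x|\le R)}\le C_{n}R^{1/2}M(R)$.
This part is thus at most $C_{n}'FM(R)$. Hence
$N_{\rho}^{2}\le C_{n}''FN_{\rho}+4|z|^{1/2}P$, which bounds $N_{\rho}$
independently of $\rho$.

To estimate $\|u\|_{X}$, take $v=\chi u$ in \eqref{eq:weak}, where
$\chi=\min\{1,(2-|x|/R)^{+}\}$. Since $\chi\le R/|x|$,
\begin{equation*}
  \Bigl|\int\chi q(u)-z\int\chi|u|^{2}\Bigr|
  \le R\int|f|\frac{|u|}{|x|}+\frac1R\int_{|x|\le2R}|u||\nabla_{x}u|
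  \le2R(FN+N^{2}).
\end{equation*}
Let $d=|z-\lambda^{+}|$ be the distance from $z$ to $[0,\infty)$, and
let $Y=\|\nabla_{y}u\|_{X}$. The two inequalities
$0\le\int\chi q(u)\le2R(N^{2}+Y^{2})$ give, respectively,
\begin{equation}\label{eq:uX}
  d\|u\|_{X}^{2}\le2FN+2N^{2},\qquad
  |z|\|u\|_{X}^{2}\le2FN+4N^{2}+2Y^{2}.
\end{equation}

Only arithmetic remains. For \eqref{eq:mainA} set $\sigma=d$ and
$G=\|(1+\sqrt{\lambda^{+}}|x|)f\|_{X^{*}}$. For \eqref{eq:mainB} set
$\sigma=|z|$ and $G=(F^{2}+Y^{2})^{1/2}$. We may assume $G<\infty$. In
both cases $F\le G$, and \eqref{eq:uX} and \eqref{eq:dual} give
\begin{equation*}
  \sqrt\sigma\|u\|_{X}\le2G+2N,\qquad
  |z|^{1/2}P\le F\sqrt\sigma\|u\|_{X}+2GN\le2G^{2}+4GN;
\end{equation*}
in the first case we used $|z|^{1/2}\le\sqrt d+\sqrt{\lambda^{+}}$. Then
\eqref{eq:N} becomes $N^{2}\le(4n+20)GN+8G^{2}$, whence
$N\le(4n+21)G\le11nG$. The left side of the estimate to be proved is at
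most
\begin{equation*}
  2N^{2}+\sqrt2\,\sigma\|u\|_{X}^{2}
  \le\bigl(242n^{2}+4\sqrt2\,(11n+1)^{2}\bigr)G^{2}\le1000n^{2}G^{2}.
  \qedhere
\end{equation*}
\end{proof}

\begin{remark}\label{rem:hyp}
  We verify that the theorem covers the setting of \cite{DR}.

  Let $\Omega$ be Lipschitz and assume \eqref{eq:DRass}. The
  Gauss--Green formula $\nabla\mathbf{1}_{\Omega}=-\nu\,dS$ shows that
  $x\cdot\nabla_{x}\mathbf{1}_{\Omega}\ge0$ as a distribution. Hence
  $\mathbf{1}_{\Omega}(tx,y)\ge\mathbf{1}_{\Omega}(x,y)$ a.e., for each
  $t\ge1$. The open set $\{(tx,y)\colon(x,y)\in\Omega\}$ is then
  contained in $\Omega$ up to a null set. It therefore lies in the
  interior of $\overline\Omega$, which is $\Omega$. The second half of
  \eqref{eq:rep} says that $|x|V$ is nonincreasing along these rays,
  which is the last condition in \eqref{eq:DRass}.

  Suppose next that $V$ is locally bounded and that
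  $u\in H^{1}_{0}(\Omega)$ solves \eqref{eq:res} only as a distribution.
  Then \eqref{eq:weak} holds for $v\in H^{1}$ with compact support in
  $\Omega$. Every $v\in H^{1}_{0}$ is the limit, in $H^{1}$ and a.e., of
  such functions $v_{k}$ with $|v_{k}|\le|v|$ and
  $\Re(v\overline{v_{k}})\ge0$. Indeed, for $v\ge0$ take
  $\min\{v,\varphi_{k}^{+}\}$ with real
  $\varphi_{k}\in C^{\infty}_{c}(\Omega)$ tending to $v$, and in general
  treat $(\Re v)^{\pm}$ and $(\Im v)^{\pm}$ separately. With $v=u$,
  Fatou's lemma gives $u\in\mathcal{E}$. Dominated convergence then
  gives \eqref{eq:weak} for all $v\in\mathcal{E}$.
\end{remark}

\begin{remark}\label{rem:smoo}
  The smoothing and Strichartz estimates of \cite{DR} are deduced from
  \eqref{eq:DR}, and we do not recover them as stated. The smoothing
  estimate for the wave flow is in fact false. In Example
  \ref{exa:flat}, the Fourier transform in $x$ shows that
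  $\|(e^{it\sqrt H}-e^{itj\sqrt m})v\phi_{j}\|\to0$ as $j\to\infty$,
  locally uniformly in $t$, so these waves stay in place for
  arbitrarily long times.

  For the Schr\"odinger flow, Lemma \ref{lem:mor} gives a substitute.
  Let $V$ be locally bounded, let $H$ be the selfadjoint operator
  defined by \eqref{eq:weak}, and let $u=e^{itH}u_{0}$ with
  $u_{0}\in D(H)$. Then $\frac{d}{dt}(u,Au)=2i\Re(Hu,Au)$ and
  $|(u,Au)|\le2\|u_{0}\|\|H^{1/2}u_{0}\|$. Integrating in time,
  \begin{equation*}
    \sup_{R>0}\int_{\mathbb{R}}\int_{|x|\le R}
    \Bigl(\frac{|\nabla_{x}u|^{2}}{R}+\frac{|u|^{2}}{R^{3}}\Bigr)
    dx\,dy\,dt\le4\|u_{0}\|\|H^{1/2}u_{0}\|.
  \end{equation*}
\end{remark}

\section{Lower bounds on a waveguide with a step}\label{sec:step}

This section is independent of the preceding one. Let $V=0$, $m=1$, and
for $k\ge1$ put
\begin{equation*}
  \Omega_{k}=\{(x,y)\colon0<ky<\pi\}\cup
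  \{(x,y)\colon|x|>1,\ 0<ky<3\pi/2\}.
\end{equation*}
This is a connected Lipschitz domain. It satisfies \eqref{eq:DRass},
since $\nu\cdot(x,0)$ equals $-1$ on the step and $0$ elsewhere. At a
threshold frequency the step reflects almost like a Dirichlet wall, as
is familiar for junctions of thin waveguides (see e.g.\ \cite{Pa}). The
region $|x|<1$ therefore acts as a resonator.

\begin{theorem}\label{the:step}
  Let $n\ge3$. There is $c=c(n)>0$ such that \eqref{eq:res} has
  solutions with $\epsilon>0$, with $0\ne f\in L^{2}$ supported in
  $|x|\le1$, and with the following properties.

  \emph{(i)} On $\Omega_{k}$, for every large $k$ and some
  $\lambda=k^{2}+O(1)$,
  \begin{equation*}
    \|\nabla_{x}u\|_{X}\ge c\sqrt\lambda\,\|f\|_{X^{*}},\qquad
    \|u\|_{X_{1}}\ge c\sqrt\lambda\,\|f\|_{X^{*}}.
  \end{equation*}

  \emph{(ii)} On the fixed domain $\Omega_{1}$, for a sequence
  $\lambda\to\infty$,
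  \begin{equation*}
    \|\nabla_{x}u\|_{X}\ge c\lambda^{1/8}\|f\|_{X^{*}}.
  \end{equation*}
\end{theorem}

Examples with $m>1$ follow on multiplying the domain by $(0,\pi)^{m-1}$,
multiplying $u$ and $f$ by $\sin y_{2}\cdots\sin y_{m}$, and adding
$m-1$ to $z$.

\begin{proof}
All constants depend only on $n$. Write $r=|x|$. Let $J$ be the even
entire function with $J(0)=1$ such that $J(r)$ solves $\Delta J+J=0$ on
$\mathbb{R}^{n}$, and let $s_{0}$ be its first positive zero. (For
$n=3$, $J(s)=s^{-1}\sin s$.) Let $e_{h}$ and $\widetilde e_{l}$,
$h,l\ge1$, be the orthonormal bases of the narrow and the wide section
proportional to $\sin(hky)$ and $\sin(2lky/3)$. For $j$ odd and $jk$
large, set
\begin{equation*}
  \zeta=s_{0}+\frac i{jk},\qquad z=j^{2}k^{2}+\zeta^{2},\qquad
  f=\mathbf{1}_{r<1}\,e_{j}(y),\qquad u=(H-z)^{-1}f .
\end{equation*}
The norm $\|f\|_{X^{*}}$ is independent of $j$ and $k$. By uniqueness
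$u$ is radial in $x$, and we expand it as
\begin{equation*}
  u=\sum_{h}a_{h}(r)e_{h}(y)\quad(r<1),\qquad
  u=\sum_{l}b_{l}(r)\widetilde e_{l}(y)\quad(r>1).
\end{equation*}
The extension of $u$ by zero is in $H^{1}$, so its two traces on $r=1$
agree. Hence
\begin{equation}\label{eq:trace}
  \sum_{l}|b_{l}(1)|^{2}=\sum_{h}|a_{h}(1)|^{2}\ge|a_{j}(1)|^{2}.
\end{equation}

On $r<1$ we have $-\Delta a_{j}-\zeta^{2}a_{j}=1$, so
$a_{j}=\alpha J(\zeta r)-\zeta^{-2}$ for some $\alpha\in\mathbb{C}$.
Since $|J(\zeta)|\le C/(jk)$,
\begin{equation}\label{eq:a}
  |a_{j}(1)|\ge c-\frac{C|\alpha|}{jk},\qquad|a_{j}'(1)|\le C|\alpha|.
\end{equation}
Keeping only this mode on $r<1$, we also see that
\begin{equation}\label{eq:low}
  \|\nabla_{x}u\|_{X}\ge c|\alpha|,\qquad\|u\|_{X_{1}}\ge c|\alpha|-C.
\end{equation}

On $r>1$ we have $-\Delta b_{l}+p_{l}^{2}b_{l}=0$, where
\begin{equation*}
  p_{l}^{2}=(4l^{2}/9-j^{2})k^{2}-\zeta^{2},\qquad
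  \Re p_{l}>0>\Im p_{l}.
\end{equation*}
As $j$ is odd, $|2l/3-j|\ge1/3$, so $|p_{l}|\ge k\sqrt j/2$ for all $l$.
Being square integrable, $b_{l}$ is a multiple of
$r^{-\mu}K_{\mu}(p_{l}r)$, where $\mu=n/2-1$ and $K_{\mu}$ is the
modified Bessel function. We recall from \cite[10.29.4, 10.40.2]{DLMF}
that $(s^{-\mu}K_{\mu})'=-s^{-\mu}K_{\mu+1}$, and that for each fixed
order $K_{\mu}(s)=\sqrt{\pi/(2s)}\,e^{-s}(1+O(|s|^{-1}))$ as
$s\to\infty$ in $\Re s\ge0$. Thus, uniformly in $l$ and $r\ge1$,
\begin{equation}\label{eq:b}
  b_{l}'(r)=-\bigl(p_{l}+O(1)\bigr)\,r^{-(n-1)/2}e^{-p_{l}(r-1)}\,
  b_{l}(1).
\end{equation}

To prove (i), take $j=1$. Expand the identity
$\|\nabla u\|^{2}-z\|u\|^{2}-(f,u)=0$ in modes, and integrate by parts
in the terms containing $a_{1}$ or $b_{l}$. By \eqref{eq:b} the result
is
\begin{equation*}
  a_{1}'(1)\overline{a_{1}(1)}+Z
  +\sum_{l}\bigl(p_{l}+O(1)\bigr)|b_{l}(1)|^{2}=0,
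\end{equation*}
where
\begin{equation*}
  Z=\frac1{|\mathbb{S}^{n-1}|}\sum_{h\ge2}\int_{r<1}
  \Bigl(|\nabla a_{h}|^{2}
  +\bigl((h^{2}-1)k^{2}-\zeta^{2}\bigr)|a_{h}|^{2}\Bigr)dx .
\end{equation*}
Subtract the imaginary part of this identity from its real part. We have
$\Re Z\ge0\ge\Im Z$ and $\Re p_{l}-\Im p_{l}\ge|p_{l}|\ge k/2$, so
\eqref{eq:trace} gives, for large $k$,
\begin{equation*}
  (k/2-C)|a_{1}(1)|^{2}\le\sqrt2\,|a_{1}'(1)||a_{1}(1)| .
\end{equation*}
By the second inequality in \eqref{eq:a}, $|a_{1}(1)|\le C|\alpha|/k$.
The first then forces $|\alpha|\ge ck$, and (i) follows from
\eqref{eq:low}.

To prove (ii), take $k=1$, so that $\lambda=j^{2}+O(1)$. By
\eqref{eq:a}, either $|\alpha|\ge cj$ or $|a_{j}(1)|\ge c$. In the first
case \eqref{eq:low} suffices. In the second, \eqref{eq:b} and
\eqref{eq:trace} give
\begin{equation*}
  \|\nabla_{x}u\|_{X}^{2}
  \ge c\sum_{l}\int_{1}^{1+1/|p_{l}|}|b_{l}'|^{2}dr
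  \ge c\sum_{l}|p_{l}||b_{l}(1)|^{2}\ge c\sqrt j.\qedhere
\end{equation*}
\end{proof}

\end{document}
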